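\documentclass{amsart}
\def\sm{\operatorname{sm}}
\def\cm{\operatorname{cm}}
\def\sech{\operatorname{sech}}
\renewcommand{\arraystretch}{1.25}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcounter{noteno}
\newenvironment{Note}
 {\refstepcounter{noteno}\begin{small}\medbreak\par\noindent{\bf Note~\thenoteno.}}
 {\hfill$\Box$\end{small}\par\medbreak}

\begin{document}

\title[Dixon's functions and a single recurrence]{Dixon's elliptic functions,
Euler's list $1,1,2,2,3,3,\ldots$, and a single recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic functions $\sm,\cm$ that parametrize the cubic $X^3+Y^3=1$
give rise to nine continued fractions, found by Conrad and published by
Conrad and Flajolet. We derive all nine, initial terms included, from one
three-term recurrence. The recurrence comes from one differentiation,
after $\sm$ has been given weight~2 and $\cm$ weight~1. The same argument
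yields Euler's fraction for the factorials and Stieltjes's fractions for
the secant and tangent numbers.
\end{abstract}

\maketitle

Around 1746, while looking for the value of a divergent series,
Euler~\cite{Euler} came upon the expansion
\begin{equation}\label{euler}
\sum_{k\ge0}(-1)^k k!\,x^k=
\cfrac{1}{1+\cfrac{1\,x}{1+\cfrac{1\,x}{1+\cfrac{2\,x}{1+\cfrac{2\,x}{\ddots}}}}}\,,
\end{equation}
whose coefficients run through the list $1,1,2,2,3,3,\ldots$\,.
Two and a half centuries later, Conrad~\cite{Conrad} obtained three
fractions of Stieltjes type and six of Jacobi type for Laplace transforms
of Dixon's elliptic functions. These are Theorems~2 and~1 of Conrad and
Flajolet's article~\cite{CoFl}, and the starting point of its
combinatorial developments. With the fractions in hand, the two authors
remark that the numerators are obtained by cutting this very list into
blocks of three or of six. Our purpose is to turn their remark into a
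proof. Set
\begin{equation}\label{ew}
e_m=\lceil m/2\rceil,\qquad w_m=e_m\,e_{m+1}\,e_{m+2}.
\end{equation}
It turns out that all the transforms involved, suitably normalized,
belong to \emph{one} sequence $(G_m)$, which satisfies
\[
G_{m-3}=G_m+w_m\,x^3\,G_{m+3}.
\]

The proof in~\cite[\S2]{CoFl} uses integration by parts in the manner of
Rogers~\cite{Rogers}, a method already present in an 1891 letter of
Stieltjes (see~\cite[\S3]{Valent}). It starts from three coupled families
of transforms. The Jacobi fractions then require two eliminations and six
initial relations, and the Stieltjes fractions require a second set of
recurrences with three more initial relations. Another derivation of the
Jacobi fractions~\cite[\S5.1]{CoFl} goes through third derivatives and
Flajolet's theorem on lattice paths~\cite{Flajolet}. Gilewicz, Leopold,
Ruffing, and Valent~\cite{GLRV} study the associated orthogonal
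polynomials, also by means of triplets of coupled recurrences.

The first of these proofs is the closest to ours, and we keep its
starting point, which is to differentiate a monomial in $\sm,\cm$ under
the transform. What we add is a grading of the monomials under which the
three families become one. There is then no coupled system to resolve and
no initial relation to compute, the nine fractions need no separate
treatment, and their numerators appear directly as blocks of Euler's list.

\medskip\noindent
{\bf Plan of the paper.}
Section~\ref{cubic-sec} defines the sequence $(G_m)$ and establishes its
recurrence. Section~\ref{frac-sec} reads off the fractions. This completes
the proof, which relies on no outside result. Section~\ref{further-sec},
a complement, explains the kinship with~\eqref{euler}.

\section{The Fermat cubic and a grading of monomials}\label{cubic-sec}

Dixon's functions~\cite{Dixon}, abbreviated as $s=\sm(u)$ and $c=\cm(u)$,
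are the power series determined by
\[
s'=c^2,\qquad c'=-s^2,\qquad s(0)=0,\quad c(0)=1.
\]
The derivative of $s^3+c^3$ vanishes, so that $s^3+c^3=1$.

As in~\cite{CoFl}, Laplace transforms are \emph{formal}. For
$f=\sum f_ku^k/k!$, write $\Lambda f=\sum f_kx^k$; the symbol
$\int_0^\infty f(u)e^{-u/x}\,du$ then stands for $x\Lambda f$.
Integration by parts is the evident rule
\begin{equation}\label{rule}
\Lambda f=f(0)+x\,\Lambda f'.
\end{equation}

\subsection{One sequence.}
Call $2n+j$ the \emph{weight} of the monomial $s^nc^j$. We define
\begin{equation}\label{defG}
G_{2n+j}:=\frac{\Lambda(s^nc^j)}{n!\,x^n}\qquad(n\ge0,\quad j=0,1,2).
\end{equation}
In this range, the only monomials of equal weight are the pairs $s^{n+1}$
and $s^nc^2$. The two members of a pair define the \emph{same} series,
since~\eqref{rule} gives $\Lambda(s^{n+1})=(n+1)x\,\Lambda(s^nc^2)$.
Because $s^nc^j=u^n+\cdots$, each $G_m$ is a power series with constant
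term~1. We have $G_0=1$, and we also put $G_m=1$ for $m<0$.

\subsection{One recurrence.}
The derivative of a monomial of weight~$m$ can be written with monomials
of weights $m-3$ and $m+3$, which has the following consequence.

\begin{proposition}\label{rec-prop}
For all $m\ge-2$, one has
\begin{equation}\label{rec}
G_{m-3}=G_m+w_m\,x^3\,G_{m+3}.
\end{equation}
\end{proposition}

\begin{proof}
For $m=-2,-1,0$, the product $w_m$ contains $e_0=0$, and both sides
equal~1. For $m\ge1$, write $m=2n+j$ with $j\in\{1,2\}$, so that
$w_m=(n+1)(n+j)(n+2)$. Since $c^3=1-s^3$,
\[
(s^nc^j)'=n\,s^{n-1}c^{j+2}-j\,s^{n+2}c^{j-1}
=n\,s^{n-1}c^{j-1}-(n+j)\,s^{n+2}c^{j-1}.
\]
Apply~\eqref{rule} to $f=s^nc^j$ and divide by $n!\,x^n$. The result is
\[
G_m=G_{m-3}-(n+j)(n+1)(n+2)\,x^3\,G_{m+3}.
\]
(When $n=0$, the first monomial is absent, and the term $G_{m-3}=1$ is
supplied by $f(0)$.)
\end{proof}

\section{The nine fractions}\label{frac-sec}

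Euler and Gauss converted three-term recurrences into continued fractions
by taking quotients of consecutive terms; Sokal~\cite{Sokal} gives the
history. Below, each quotient is obtained from the next by a map
$\phi(t)=1/(A+Bt)$, where $A,B$ are polynomials in~$x$ with $A(0)=1$ and
$B(0)=0$. For power series $t,\tilde t$, we have
$\phi(t)-\phi(\tilde t)=B\,(\tilde t-t)\,\phi(t)\phi(\tilde t)$.
Discarding the remainder after $k$ steps therefore causes an error
$O(x^k)$, so the infinite fraction converges, as a formal power series, to
the first quotient.

By~\eqref{defG}, the series $G_1,\ldots,G_6$ are precisely the transforms
to be expanded:
\begin{equation}\label{dict}
\begin{array}{c|cccccc}
f&\cm&\sm&\sm\cdot\cm&\sm^2&\sm^2\cdot\cm&\sm^3\\ \hline
\int_0^\infty f(u)e^{-u/x}du&xG_1&x^2G_2&x^2G_3&2x^3G_4&2x^3G_5&6x^4G_6
\end{array}
\end{equation}
The tables in the two theorems merely spell out the coefficients by means
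of
\[
w_{2k-1}=k^2(k+1),\qquad w_{2k}=k(k+1)^2.
\]

\subsection{Steps of three: the $S$-fractions.}
Dividing~\eqref{rec} by $G_m$ and inverting gives
\[
\frac{G_m}{G_{m-3}}=\cfrac{1}{1+w_mx^3\,\cfrac{G_{m+3}}{G_m}}\,.
\]
For $m=1,2,3$, the left side is $G_m$ itself. Iteration proves:

\begin{theorem}[Conrad; {\cite[Theorem~2]{CoFl}}]\label{S-thm}
The transforms~\eqref{dict} of $\cm$, $\sm$, and $\sm\cdot\cm$ are given,
for $m=1,2,3$, by
\[
G_m=\cfrac{1}{1+\cfrac{a_1x^3}{1+\cfrac{a_2x^3}{1+\ddots}}}\,,
\qquad a_k=w_{m+3k-3}.
\]
Explicitly, for $r\ge1$:
\[
\begin{array}{l|ll}
&a_{2r-1}&a_{2r}\\ \hline
\cm&(3r-2)^2(3r-1)&(3r-1)(3r)^2\\
\sm&(3r-2)(3r-1)^2&(3r)^2(3r+1)\\
\sm\cdot\cm&(3r-1)^2(3r)&(3r)(3r+1)^2
\end{array}
\]
\end{theorem}

\subsection{Steps of six: the $J$-fractions.}
We now carry out the classical contraction on the recurrence itself.
For $m\ge1$, use~\eqref{rec} at $m-3$, at $m$, and at $m+3$, in this order:
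\begin{align*}
G_{m-6}&=G_{m-3}+w_{m-3}x^3G_m\\
&=(1+w_{m-3}x^3)\,G_m+w_mx^3G_{m+3}\\
&=\bigl(1+(w_{m-3}+w_m)x^3\bigr)\,G_m-w_mw_{m+3}\,x^6\,G_{m+6}.
\end{align*}
As before, division by $G_m$ expresses $G_m/G_{m-6}$ in terms of
$G_{m+6}/G_m$. For $m=1,\ldots,6$, the first of these quotients is $G_m$
itself. Iteration proves:

\begin{theorem}[Conrad; {\cite[Theorem~1]{CoFl}}]\label{J-thm}
The six transforms~\eqref{dict} are given, for $m=1,\ldots,6$, by
\[
G_m=\cfrac{1}{1+b_0x^3-\cfrac{a_1x^6}{1+b_1x^3-\cfrac{a_2x^6}{1+b_2x^3-\ddots}}}\,,
\]
with sextic numerators $a_k=w_{m+6k-6}\,w_{m+6k-3}$ and cubic denominators
$b_k=w_{m+6k-3}+w_{m+6k}$. Explicitly, with $N=3k+n$:
{\small
\[
\begin{array}{l|ll}
&a_k\quad(k\ge1)&b_k\quad(k\ge0)\\ \hline
\sm^n\ \ (n=1,2,3)&(N-3)(N-2)^2(N-1)^2N&2N(N^2+1)\\
\sm^n\cdot\cm\ \ (n=0,1,2)&(N-2)^2(N-1)^2N^2&(N-1)N^2+(N+1)^2(N+2)
\end{array}
\]}
\end{theorem}

\begin{Note} \emph{Numerical values and a sign.}
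The sequence $w_1,w_2,\ldots$ begins with $2$, $4$, $12$, $18$, $36$,
$48$, $80$, $100$. The six values of $b_0$ are thus $2,4,12,20,40,60$, as
in~\cite{CoFl}. Theorem~\ref{S-thm} gives
$G_2=1-4x^3+160x^6-20800x^9+\cdots$, which matches the Taylor series
of~$\sm$.

In Figure~3 of the July 2005 version of~\cite{CoFl}, four of the fractions
show a plus sign in front of $a_1x^6$. This is a misprint. The relations
derived in that text have the minus sign, and the coefficient
$40=b_0^2+a_1=2^2+36$ of $u^6/6!$ in $\cm(u)$ confirms it.
\end{Note}

\section{Further connections: Euler, Stieltjes, and the lemniscate}
\label{further-sec}

Definition~\eqref{defG} owes its consistency to the equation $s'=c^2$
alone. This suggests keeping that equation while changing the Fermat
curve. For an integer $p\ge1$, let $s,c$ be the power series such that
\[
s'=c^2,\qquad s^p+c^p=1,\qquad s(0)=0,\quad c(0)=1,
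\]
that is, $s'=(1-s^p)^{2/p}$ and $c=(1-s^p)^{1/p}$. Define $G_m$ as before.

\begin{proposition}\label{p-prop}
Let $m\ge1$. If $p\le3$, or if $p=4$ and $m$ is even, then
\[
G_{m-p}=G_m+e_me_{m+1}\cdots e_{m+p-1}\,x^p\,G_{m+p}.
\]
\end{proposition}

\begin{proof}
Here $c'=-s^{p-1}c^{3-p}$, whence
\[
(s^nc^j)'=\bigl(n\,s^{n-1}-(n+j)\,s^{n+p-1}\bigr)\,c^{\,j+2-p}.
\]
Write $m=2n+j$, with $j\in\{0,1\}$ if $p=1$ and $j\in\{1,2\}$ otherwise.
By hypothesis, the exponent $j+2-p$ lies in $\{0,1,2\}$. The two monomials
on the right have weights $m-p$ and $m+p$. As in
Proposition~\ref{rec-prop}, rule~\eqref{rule} yields the recurrence with
the coefficient $(n+j)\,(n+p-1)!/n!$. For $p=1$, this is $n+j=e_m$.
Otherwise it is the product of the first $p$ of the numbers
$n+1,\,n+j,\,n+2,\,n+3$, which are $e_m,\ldots,e_{m+p-1}$.
\end{proof}

When moreover $m\le p$, the series $G_m$ thus has an $S$-fraction whose
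coefficients are the products of successive blocks of $p$ terms of Euler's
list, starting at the $m$th term:
\[
\begin{array}{c|ll|l}
p&s&c&\hbox{fractions obtained}\\ \hline
1&u/(1+u)&1/(1+u)&\hbox{Euler's expansion~\eqref{euler}}\\
2&\tanh u&\sech u&\hbox{Stieltjes's, for secant and tangent numbers}\\
3&\sm u&\cm u&\hbox{Conrad's}\\
4&\operatorname{sl}u&(1-s^4)^{1/4}&\hbox{those of $\operatorname{sl}$ and $\operatorname{sl}^2$}
\end{array}
\]
In the last line, $\operatorname{sl}$ is the lemniscatic sine. Its
coefficients $1\cdot2\cdot2\cdot3,\ 3\cdot4\cdot4\cdot5,\ldots$ are the
quartic birth and death rates studied by Berg and Valent
(see~\cite{Valent}).

\subsection*{Conclusion.}
Conrad's nine fractions are one recurrence, read in steps of three from
$G_1,G_2,G_3$ and in steps of six from $G_1,\ldots,G_6$. The cubic is also
the last curve for which the recurrence of Proposition~\ref{p-prop} holds
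for every $m\ge1$. Indeed, $G_1=1-(p-1)!\,x^p+\cdots$, so the case $m=1$
requires $(p-1)!=\lfloor p/2\rfloor!\,\lceil p/2\rceil!$. This says that
$\binom{p}{\lfloor p/2\rfloor}=p$, which fails as soon as $p\ge4$.

\end{document}
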